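\documentclass[12pt,amsmath,amssymb]{revtex4}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}
\begin{document}

\title{Universal Thresholds for the Destruction of First-Order Phase
Transitions in Random-Field Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The infinite-range-interaction Ising ferromagnet, with coupling $J$, is
analyzed in a random field whose distribution is arbitrary, apart from being
broadened by a Gaussian of width $\sigma$. The largest number of phases that
can coexist, over all such distributions, is determined exactly for every
width and temperature. At zero temperature it drops from $n+1$ to $n$ at a
threshold $\sigma/J=s_{n}$, given explicitly by the zeros of the $n$th Hermite
polynomial, and it grows like $J^{2}/4\sigma^{2}$ for small widths. The second
threshold, $s_{2}=\sqrt{2/(e\pi)}$, is the one found by Crokidakis and Nobre
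for the double-Gaussian distribution. It is proved that beyond this value no
symmetric distribution gives a first-order transition, at any temperature, and
that this remains true for arbitrary bounded spins and in the presence of
spin-glass couplings. The same thresholds are shown to govern Bethe lattices
of large coordination number.
\end{abstract}
\maketitle

\section{Introduction}

At a first-order phase transition several phases share the lowest free energy,
and the order parameter jumps. Quenched disorder tends to round such jumps
\cite{imrywortis}. In two dimensions an arbitrarily weak randomness removes
the discontinuity of the quantity to which it couples \cite{aizenman}, whereas
in mean-field theory a finite amount is needed. One would like to know how
much, and whether the answer depends on the detailed form of the disorder,
which is seldom known in a real sample.

The random-field Ising model (RFIM) \cite{imryma} is a natural setting for
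this question, since it describes diluted antiferromagnets in a uniform field
\cite{fishmanaharony}. In one of these, ${\rm Fe_{x}Mg_{1-x}Cl_{2}}$, a
first-order transition is lost as the dilution grows \cite{kushauer}.

On the theoretical side, the mean-field phase diagram is very sensitive to the
distribution of the fields. The transition is continuous for a Gaussian
\cite{schneiderpytte}, while a bimodal distribution gives a tricritical point
\cite{aharony78}; criteria for this behavior were discussed in
Refs.~\cite{aharony78,andelman,galambirman}. Three peaks produce a
fourth-order point and transitions inside the ordered region
\cite{mattis,kaufman}. The rigorous results for general distributions
\cite{salinas,amaro,lowe} express the thermodynamics through the minima of a
function of one variable, but they do not say how many minima there can be.

The effect of broadening the peaks was studied by Crokidakis and Nobre
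\cite{cn}. For two Gaussians of width $\sigma$, they found that the
tricritical point reaches zero temperature, and disappears, at
$\sigma/J=\sqrt{2/(e\pi)}$. The analysis was later extended to three Gaussians
\cite{scn}, to other families of distributions \cite{queiros}, and to a spin
glass \cite{cnsg}. Each of these works fixes a family with a few parameters,
and combines a Landau expansion with numerical solutions. They leave open
whether another distribution could keep a first-order transition at larger
widths, possibly between two ordered phases, where an expansion around zero
magnetization gives no information.

In the present work this problem is solved for all distributions at once. We
find the exact maximal number of coexisting phases at every width and
temperature. The threshold of Ref.~\cite{cn} turns out to be universal, and to
be the second member of an infinite sequence. Our tools are the
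variation-diminishing property of totally positive kernels
\cite{polyaszego,karlin} and the Markov--Krein approach to moment problems
\cite{karlinstudden}. Measures with $n$ atoms and Gaussian moments were used by
Ellis and Newman \cite{ellisnewman} to build multicritical points in nonrandom
Curie--Weiss models. A quadratic growth, with no sharp constant, is known in
the related problem of counting the modes of a Gaussian mixture with bounded
means \cite{dytso,kashyap,polyanskiy}. The main new step is a monotonicity
property, Eq.~(\ref{mono}) below, which shows that phases are easiest to
sustain when they all merge into one multicritical point. In the next section
we define and solve the model, and then treat other spins, spin-glass
couplings and Bethe lattices. Section III contains our conclusions.

\section{The Model and Its Solution}

We consider $N$ spins $S_{i}=\pm1$ with the Hamiltonian
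\begin{equation}\label{ham}
\mathcal{H}=-\frac{J}{N}\sum_{(i,j)}S_{i}S_{j}-\sum_{i}H_{i}S_{i}~,
\qquad H_{i}=h_{i}+\sigma z_{i}~,
\end{equation}
where $J>0$, $\sigma>0$, and the first sum runs over pairs. The quenched
variables $h_{i},z_{i}$ are independent. The $z_{i}$ are standard Gaussians,
and the $h_{i}$ follow an arbitrary distribution $Q$, which need not be
symmetric and may include a uniform field. The double Gaussian corresponds to
$Q=(\delta_{H_{0}}+\delta_{-H_{0}})/2$. We write $\beta=1/T$.

By a Gaussian transformation and the law of large numbers
\cite{salinas,amaro,lowe}, the free energy per spin, measured from its value
at $J=0$, converges to the minimum of
\begin{equation}\label{free}
f(m)=\frac{J}{2}m^{2}
-T\left\langle\ln\frac{\cosh\beta(Jm+H)}{\cosh\beta H}\right\rangle_{H}~.
\end{equation}
At $T=0$ the last term becomes $\langle|Jm+H|-|H|\rangle_{H}$. The global
minima of $f$ are the coexisting phases, and the other local minima are the
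metastable states. The following will be proved in subsections A--C.

\result{1}{For every $\sigma>0$ and $T\geq0$ there are thresholds
$0<J_{1}<J_{2}<\cdots$, defined in Eq.~(\ref{Jn}), with these properties. If
$J\leq J_{n}$, then $f$ has at most $n$ local minima, whatever the
distribution $Q$. If $J>J_{n}$, there is a symmetric $Q$ for which $f$ has
exactly $n+1$ global minima.}

Let us put $x=Jm$ and $V(x)=Jf(x/J)$. Then
\begin{equation}\label{V}
V'(x)=x-J\langle\tanh\beta(x+H)\rangle_{H}~,\qquad V''=1-p*\mu~,
\end{equation}
where $*$ denotes convolution and $\mu$ is $2J$ times the distribution of
$-h$. The kernel
\begin{equation}\label{kernel}
p=\phi_{\sigma}*\ell~,\qquad
\phi_{\sigma}(x)=\frac{e^{-x^{2}/2\sigma^{2}}}{\sqrt{2\pi}\,\sigma}~,\qquad
\ell(x)=\frac{\beta}{2\cosh^{2}\beta x}~,
\end{equation}
is an even, analytic probability density, equal to $\phi_{\sigma}$ at $T=0$.
All stationary points of $V$ lie in $[-J,J]$. Since $\mu$ has mass $2J$, our
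task is to find the least mass that can produce a given number of them.

\subsection{Counting zeros}

Zeros are counted with multiplicity, unless they are called distinct.
Laguerre's rule of signs \cite{polyaszego,karlin} states that the Laplace
transform of a nonzero real measure with $S$ changes of sign has at most $S$
zeros in the open interval where it converges absolutely. It implies the
following property.

\medskip
(R) {\it Let $\nu\neq0$ be a finite real measure plus a density of at most
linear growth. If $\nu$ has $S$ changes of sign, then $p*\nu$ has at most $S$
real zeros.}
\medskip

Indeed, $\phi_{\sigma}(x-a)$ equals $e^{xa/\sigma^{2}}$ times positive
functions of $x$ and of $a$. Moreover, with $\alpha=e^{2\beta x}$ and
$\gamma=e^{2\beta a}$,
\begin{equation}
\ell(x-a)=\frac{2\beta\alpha\gamma}{(\alpha+\gamma)^{2}}
=2\beta\alpha\gamma\int_{0}^{\infty}\tau\,e^{-\tau\alpha}e^{-\tau\gamma}\,d\tau~.
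\end{equation}
Thus convolution with $p$ consists of at most three Laplace transforms, up to
positive factors, and the rule applies to each of them in turn.

Two special cases will be used often. A nontrivial combination of $r$ distinct
translates of $p$ has at most $r-1$ zeros. Also, if $\mu$ consists of $r$
atoms, then $V''=p*(da-\mu)$ has at most $2r$ zeros, where $da$ is the
Lebesgue measure.

\subsection{An extremal problem}

Let $X=(x_{0},\dots,x_{2n})$ be a list of real numbers, with repetitions
allowed. We call a finite positive measure $\mu$ {\it admissible} for $X$ if
some primitive $V'$ of $1-p*\mu$ vanishes on $X$, with the corresponding
multiplicities. Let $M(X)$ be the infimum of the masses of the admissible
measures, with $M=\infty$ if there are none. This function is unchanged when
the list is permuted or translated. We define
\begin{equation}\label{Jn}
J_{n}=\frac{1}{2}M(0,\dots,0)
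=\frac{1}{2}\inf\left\{\mu(\mathbb{R}):\,1-(p*\mu)(x)=O(x^{2n})
\ {\rm as}\ x\to0\right\}~.
\end{equation}

We denote divided differences by $g[x_{0},\dots,x_{j}]$, and recall that such
a difference is an average of $g^{(j)}/j!$ over the interval spanned by its
arguments. If $G$ is a primitive of $p$, admissibility means that
\begin{equation}\label{constr}
\int u_{j}\,d\mu=\delta_{j1}\quad(j=1,\dots,2n)~,\qquad
u_{j}(a)=G(\cdot-a)[x_{0},\dots,x_{j}]~.
\end{equation}
The functions $u_{j}$ are smooth in $a$ and $X$, and they vanish as
$|a|\to\infty$, locally uniformly in $X$. Measures of bounded mass have
vaguely convergent subsequences, and Eq.~(\ref{constr}) passes to the limit.
Hence $M$ is lower semicontinuous, and the infimum is attained when it is
finite.

If $u=\sum_{j}\lambda_{j}u_{j}$ with $\lambda\neq0$, then $u'$ has at most
$2n$ distinct zeros. For if it vanished at $b_{0},\dots,b_{2n}$, the square
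matrix with entries $p(\cdot-b_{i})[x_{0},\dots,x_{j}]$, $0\leq i,j\leq2n$,
would be singular. A nontrivial combination of $2n+1$ translates of $p$ would
then vanish on $X$, contrary to (R). Rolle's theorem now gives two facts.

(a) The function $u$ cannot have $n$ distinct double zeros. Otherwise $u'$
would vanish at these points, in the $n-1$ gaps between them, and in the two
outer half-lines. Equivalently, the Jacobian of Eq.~(\ref{constr}) with
respect to the weights and positions of any $n$ atoms is invertible.

(b) The function $1-u$ cannot have $n+1$ distinct double zeros.

Suppose that $M(X)<\infty$. By Richter's theorem \cite{richter}, the integrals
of finitely many functions against a positive measure are reproduced by a
positive measure with finitely many atoms. So there is a minimizer
$\mu_{X}=\sum_{i=1}^{r}W_{i}\delta_{a_{i}}$, with $W_{i}>0$. Its $V''$ has at
least $2n$ zeros, whence $r\geq n$. By (a), Lagrange multipliers exist, and
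they give a combination $u$ of the $u_{j}$ such that
\begin{equation}\label{lagr}
u(a_{i})=1~,\qquad u'(a_{i})=0\qquad(i=1,\dots,r)~.
\end{equation}
By (b), $r=n$. No other admissible measure $\mu$ has $n$ atoms, because
$p*(\mu-\mu_{X})$ would be a combination of at most $2n$ translates with $2n$
zeros. The implicit function theorem then shows that the set $\{M<\infty\}$ is
open, and that $\mu_{X}$ and $M$ are smooth on it.

The minimizer is in fact unique among all measures. Adding a small weight
$\epsilon$ at a point $b$, and restoring Eq.~(\ref{constr}) by adjusting the
$n$ atoms, changes the mass by $\epsilon[1-u(b)]+o(\epsilon)$. Hence $u\leq1$,
and by (b) equality holds only at the $a_{i}$. The mass of any admissible $\mu$
is $M(X)+\int(1-u)\,d\mu$, so it is minimal only for $\mu=\mu_{X}$.

Let us now see how $M$ changes with $X$, for $x_{0}<\cdots<x_{2n}$. The
constraints can be written as $\int_{x_{j-1}}^{x_{j}}V''dx=0$. Let $v_{j}$ be
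their multipliers, so that the Lagrangian is
\begin{equation}
\mathcal{L}=\mu(\mathbb{R})+\sum_{j=1}^{2n}v_{j}\int_{x_{j-1}}^{x_{j}}
(1-p*\mu)\,dx~.
\end{equation}
Then $u=p*v$, where the step function $v$ equals $v_{j}$ on $(x_{j-1},x_{j})$
and vanishes outside $[x_{0},x_{2n}]$. Put $e_{j}=1-v_{j}$ and
$e_{0}=e_{2n+1}=1$. Since $\mathcal{L}$ is stationary in the weights and
positions,
\begin{equation}\label{dM}
\frac{\partial M}{\partial x_{j}}=\frac{\partial\mathcal{L}}{\partial x_{j}}
=(e_{j+1}-e_{j})\,V''(x_{j})~,\qquad j=0,\dots,2n~.
\end{equation}

The signs of both factors follow from (R). The function $V''$ has a zero in
each interval $(x_{j-1},x_{j})$, and at most $2n$ zeros in all. These zeros
are therefore simple, and there are no others. As $V''\to1$ at infinity,
$V''(x_{j})$ has the sign $(-1)^{j}$.

Next, $1-u=p*(1-v)$ has $n$ double zeros, so the sequence
$e_{0},\dots,e_{2n+1}$ has at least $2n$ changes of sign. Its two ends are
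positive, which leaves two possibilities. Either one entry $e_{l}$ vanishes
and the others alternate, or no entry vanishes and exactly one pair
$e_{l},e_{l+1}$ fails to alternate. In both cases $e_{j+1}-e_{j}$ has the sign
$(-1)^{j+1}$ for $j<l$, and the sign $(-1)^{j}$ for $j>l$. Thus
$\partial M/\partial x_{j}$ is negative for $j<l$ and positive for $j>l$.
Translation invariance gives $\sum_{j}\partial M/\partial x_{j}=0$, and so
\begin{equation}\label{mono}
\left.\frac{d}{dt}M(tX)\right|_{t=1}
=\sum_{j=0}^{2n}(x_{j}-x_{l})\frac{\partial M}{\partial x_{j}}>0~.
\end{equation}

The lower semicontinuous function $t\mapsto M(tX)$ attains its minimum on
$[0,1]$. By Eq.~(\ref{mono}), applied to $tX$, no $t>0$ is a minimum point.
Consequently, whenever $M(X)$ is finite,
\begin{equation}\label{main}
M(X)>2J_{n}\ \ \mbox{for distinct points}~,\qquad
M(X)\geq2J_{n}\ \ \mbox{in general}~,
\end{equation}
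where the second inequality follows from the first by continuity.

If $f$ has $n+1$ local minima, then $V'$ has $2n+1$ distinct zeros. The measure
$\mu$ of Eq.~(\ref{V}) is admissible for them, and so $2J>2J_{n}$. This proves
the first assertion of Result 1.

To see that $J_{n}$ is finite, take $\mu=W\sum_{i=1}^{n}\delta_{iW}$. The
sawtooth $x-W/2-\mu((-\infty,x])$ equals $\pm W/4$ at $x=iW\mp W/4$. Its
convolution with $p$ is a primitive of $1-p*\mu$, and differs from these
values by $O(1)$ as $W\to\infty$. For large $W$ it therefore changes sign
$2n+1$ times, and Eq.~(\ref{main}) applies.

We write $\mu_{n}$ for the minimizer in Eq.~(\ref{Jn}). It has $n$ atoms and,
being unique, it is symmetric. Since $\mu_{n+1}$ competes in the problem for
$\mu_{n}$ and has $n+1$ atoms, $J_{n}<J_{n+1}$.

\subsection{Distributions that attain the bound}

Let $J>J_{n}$. We unfold the multicritical point associated with $\mu_{n}$,
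and place the excess mass at very strong fields. Consider
\begin{equation}
\mu=\sum_{i=1}^{n}W_{i}\delta_{a_{i}}
+\Big(J-\frac{1}{2}\sum_{i=1}^{n}W_{i}\Big)(\delta_{L}+\delta_{-L})~,
\end{equation}
with $(W_{i},a_{i})$ close to their values in $\mu_{n}$. This is a positive
measure of mass $2J$. Define $V$ by $V''=1-p*\mu$ and $V(0)=V'(0)=0$. Let
$y_{k}=\epsilon(2k-n)$, for $k=0,\dots,n$, and let
$\hat y_{0},\dots,\hat y_{2n+1}$ list each $y_{k}$ twice. We impose the $2n$
conditions
\begin{equation}\label{unfold}
V[\hat y_{0},\dots,\hat y_{j}]=0~,\qquad j=2,\dots,2n+1~,
\end{equation}
which say that a single straight line is tangent to $V$ at all the $y_{k}$.

The left-hand sides, and their derivatives in $(W_{i},a_{i})$, are continuous
up to $\epsilon=1/L=0$. There the conditions reduce to $V''=O(x^{2n})$. They
are solved by $\mu_{n}$, with an invertible Jacobian, by (a). For small
$\epsilon$ and $1/L$ there is thus a locally unique solution. The tangency
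condition is invariant under reflection, so this solution is symmetric. Hence
$V$ is even, it coincides with the function of Eq.~(\ref{V}) for
$Q=\mu/2J$, and the tangent line is horizontal. Newton's interpolation formula
gives
\begin{equation}\label{newton}
V(x)-V(y_{0})=V[\hat y_{0},\dots,\hat y_{2n+1},x]\prod_{k=0}^{n}(x-y_{k})^{2}~.
\end{equation}

As $\epsilon,1/L\to0$, the first factor converges uniformly on $[-J,J]$ to
$V_{n}(x)/x^{2n+2}$, where $V_{n}$ is the function built from $\mu_{n}$. By
(R), $V_{n}''$ has a zero of order exactly $2n$ at the origin, and is positive
elsewhere. The limit is therefore strictly positive. So, for small
$\epsilon>0$ and large $L$, the global minima of $V$ are exactly the $n+1$
points $y_{k}$. This completes the proof of Result 1.

The thresholds increase strictly with $\sigma$ and with $T$. Indeed, raising
either parameter replaces $p$ by $\tilde p=p*\rho$, where $\rho$ is a
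probability measure not concentrated at a point. For $\sigma$ this is clear.
For $T$, the Fourier transform of $\ell$ is
$\prod_{j\geq1}(1+T^{2}\omega^{2}/4j^{2})^{-1}$, and for $\tilde T>T$ the
ratio of corresponding factors is the characteristic function
$c+(1-c)(1+\tilde T^{2}\omega^{2}/4j^{2})^{-1}$, with $c=T^{2}/\tilde T^{2}$.
If $\tilde\mu_{n}$ is the minimizer for $\tilde p$, then $\rho*\tilde\mu_{n}$
has the same mass and is admissible for $p$. It is not minimal, since its
support has more than $n$ points.

\subsection{Zero temperature}

At $T=0$ the thresholds can be computed in closed form. Take $\sigma=1$ and
write $\phi=\phi_{1}$. Let ${\rm He}_{k}$ be the monic Hermite polynomials,
orthogonal with respect to $\phi$. The condition in Eq.~(\ref{Jn}) reads
\begin{equation}
\int{\rm He}_{k}(a)\,\phi(a)\,\mu(da)=\delta_{k0}~,\qquad k=0,\dots,2n-1~.
\end{equation}
In other words, $\phi\mu$ has the moments of a standard Gaussian up to order
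$2n-1$. The solution with $n$ atoms is the Gauss--Hermite quadrature rule
\cite{szego}. Its nodes $\xi_{1}<\cdots<\xi_{n}$ are the zeros of
${\rm He}_{n}$, and its weights are $w_{i}=n!/{\rm He}_{n}'(\xi_{i})^{2}$.
Thus $W_{i}=w_{i}/\phi(\xi_{i})$. Restoring $\sigma$, we obtain
\begin{equation}\label{sn}
J_{n}(\sigma,0)=\frac{\sigma}{s_{n}}~,\qquad
s_{n}=\sqrt{\frac{2}{\pi}}\left(\sum_{i=1}^{n}w_{i}\,e^{\xi_{i}^{2}/2}\right)^{-1}~.
\end{equation}
The first values are
\begin{equation}
s_{1}=\sqrt{\frac{2}{\pi}}\cong0.7979~,\quad
s_{2}=\sqrt{\frac{2}{e\pi}}\cong0.4839~,\quad
s_{3}=\frac{3\sqrt{2/\pi}}{2+e^{3/2}}\cong0.3693~.
\end{equation}
The corresponding extremal distributions are the single Gaussian of
Ref.~\cite{schneiderpytte}, the double Gaussian of Ref.~\cite{cn} with
$H_{0}=\sigma$, and the triple Gaussian of Ref.~\cite{scn} at its
zero-temperature fourth-order point.

For large $n$, again with $\sigma=1$, we note that $V_{n}'$ is the convolution
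of $\phi$ with the sawtooth $x+J_{n}-\mu_{n}((-\infty,x])$. Since $V_{n}'$ has
a zero of order $2n+1$, the sawtooth must change sign on each of its $n+1$
linear pieces and at each of its $n$ jumps. The last jump gives
\begin{equation}
\xi_{n}<J_{n}<\xi_{n}+W_{n}~.
\end{equation}
Here $W_{n}=\psi_{n}'(\xi_{n})^{-2}$, with
$\psi_{n}={\rm He}_{n}\sqrt{\phi/n!}$. By the Plancherel--Rotach formula
\cite{szego}, $n^{1/12}\psi_{n}(2\sqrt{n}+n^{-1/6}t)$ converges to the Airy
function, locally uniformly in complex $t$, and $\xi_{n}$ corresponds to its
largest zero, which is simple. Hence $\xi_{n}=2\sqrt{n}+O(n^{-1/6})$ and
$W_{n}=O(n^{-1/6})$, so that $1/s_{n}=2\sqrt{n}+O(n^{-1/6})$. Together with
the monotonicity in $T$, this gives our next result.

\result{2}{The largest number of phases that can coexist, over all
distributions and all temperatures, is the least $n$ such that
$\sigma/J\geq s_{n}$. As $\sigma/J\to0$ it equals
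$J^{2}/4\sigma^{2}+O[(J/\sigma)^{2/3}]$.}

\subsection{Symmetric distributions}

Let $Q$ be symmetric, so that $V$ is even, and let $J\leq J_{2}$. A local
maximum at some $x>0$ would come with its mirror image, and would force three
local minima. By Result 1 this is impossible. Therefore $f$ has a single
minimum point on $m\geq0$. As $f$ is jointly continuous, this point depends
continuously on $J,\sigma,T$ and $Q$ (in the sense of weak convergence). There
is no first-order transition, either from the paramagnetic phase or between
two ordered phases.

The measure $\mu_{2}$ equals $J_{2}(\delta_{a_{*}}+\delta_{-a_{*}})$, where
\begin{equation}\label{tri}
p''(a_{*})=0~,\qquad J_{2}=\frac{1}{2p(a_{*})}~.
\end{equation}
These are the equations for the tricritical point of the double-Gaussian model
($A=1$ and $B=0$ in Ref.~\cite{cn}). Every positive zero of $p''$ gives an
admissible measure with two atoms, so $a_{*}$ is the only one. Since $p$ is an
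even probability density, it follows that $p''<0$ on $(0,a_{*})$, that $p''>0$
beyond $a_{*}$, and that $p$ decreases on $(0,\infty)$.

Now let $J>J_{2}$. For the double Gaussian,
\begin{equation}\label{dg}
V'(x)=x-J\int_{H_{0}-x}^{H_{0}+x}p(y)\,dy~,
\end{equation}
which increases strictly with $H_{0}\geq0$ for each $x>0$. Let $H_{1}>a_{*}$
solve $2Jp(H_{1})=1$. At $H_{0}=H_{1}$ one has $V''(0)=0$ and
$V^{(4)}(0)=-2Jp''(H_{1})<0$, so that $\min V<V(0)$. For large $H_{0}$, on the
other hand, $V$ is convex on $[-J,J]$. By monotonicity, the system is ordered
below some $H_{c}>H_{1}$ and paramagnetic above it. Since $V''(0)>0$ at
$H_{c}$, the magnetization jumps there. There is no other transition, because
$V'$ has at most five zeros, by (R), and so $V$ has at most one positive local
minimum.

\result{3}{If $J\leq J_{2}(\sigma,T)$, no symmetric distribution gives a
first-order transition. If $J>J_{2}(\sigma,T)$, the double Gaussian gives
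exactly one as $H_{0}$ varies. In particular, for
$\sigma/J\geq\sqrt{2/(e\pi)}$ the spontaneous magnetization is continuous for
all symmetric distributions and all temperatures.}

\subsection{Other spins and spin-glass couplings}

The widths $s_{n}$ do not depend on the spins being two-valued. Consider any
mean-field free energy of the form
\begin{equation}\label{gen}
f(m)=\frac{J}{2}m^{2}-\langle\Phi(Jm+\sigma z)\rangle_{z}+{\rm const}~,
\qquad\Phi\ \mbox{convex}~,\quad|\Phi'|\leq1~.
\end{equation}
This form arises for every spin with $|S|\leq1$, at every temperature. The
function $\Phi$ is then minus the free energy of one spin in a field, averaged
over any quenched local parameters that are independent of $z$. Examples are
the Blume--Capel model with random crystal fields and the Ising model in a
transverse field. One has $V''=1-\phi_{\sigma}*\mu$, where $\mu=J\Phi''$ is a
positive measure of mass at most $2J$. Equations (\ref{main}) and (\ref{sn})
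thus show that $f$ has at most $n$ local minima for $\sigma/J\geq s_{n}$. If
$\Phi$ is even and $\sigma/J\geq s_{2}$, then $f$ has no local maximum at
$m>0$, and the magnetization is continuous, as before.

Let us next add to Eq.~(\ref{ham}) the Sherrington--Kirkpatrick term
$-\tilde JN^{-1/2}\sum_{(i,j)}g_{ij}S_{i}S_{j}$, with independent standard
Gaussian $g_{ij}$. We take $T>0$, and $Q$ symmetric with finite variance. The
Gaussian transformation reduces this system to a spin glass in the fields
$Jm+H_{i}$ \cite{chen}. By the Parisi formula \cite{talagrand}, the free energy
is then the minimum over $m$ of
\begin{equation}
f(m)=\max_{\zeta}\left\{\frac{J}{2}m^{2}
-\langle\Phi_{\zeta}(Jm+H)\rangle_{H}+c_{\zeta}\right\}
\equiv\max_{\zeta}f_{\zeta}(m)~.
\end{equation}
Here $\zeta$ runs over the probability measures on $[0,1]$, the maximum is
attained, and $c_{\zeta}$ does not depend on $m$. The solution $\Phi_{\zeta}$
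of the Parisi equation, in units of energy, is even and convex, with
$|\Phi_{\zeta}'|\leq1$. So each $f_{\zeta}$ has the form of Eq.~(\ref{gen}).

Suppose that $\sigma/J\geq s_{2}$ and that $f$ has global minima at
$0\leq m_{1}<m_{2}$. Choose $m$ strictly between them, and a maximizing $\zeta$
at $m$. Then $f_{\zeta}(m)=f(m)\geq f(m_{i})\geq f_{\zeta}(m_{i})$ for
$i=1,2$. Hence $f_{\zeta}$ has a local maximum in $(m_{1},m_{2})$, which we
have just excluded. The minimum point on $m\geq0$ is therefore unique, and so
it is continuous in the parameters.

\result{4}{For $\sigma/J\geq s_{n}$, every free energy of the form
(\ref{gen}) has at most $n$ local minima. For $\sigma/J\geq\sqrt{2/(e\pi)}$
and symmetric fields, the magnetization of the Ising model stays continuous at
all $T>0$ under spin-glass couplings of any strength, with replica-symmetry
breaking fully taken into account.}

\subsection{Bethe lattices}

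Finally, we turn to nearest-neighbor couplings $J/K$ on a Bethe lattice of
coordination number $K+1$, with the same fields. The standard recursion
\cite{bruinsma,bleher} for the field $Y/K$ transmitted along a bond has the
fixed-point equation
\begin{equation}\label{cav}
Y\stackrel{d}{=}\theta\Big(H+\frac{1}{K}\sum_{i=1}^{K}Y_{i}\Big)~,\qquad
\theta(\eta)=KT\,{\rm artanh}\Big(\tanh\frac{\beta J}{K}\,\tanh\beta\eta\Big)~.
\end{equation}
The $Y_{i}$ are independent copies of $Y$, and the unknown is their
distribution on $[-J,J]$. At $T=0$, $\theta(\eta)$ is $K\eta$ truncated at
$\pm J$. In all cases $\theta$ is odd and nondecreasing, with $|\theta|\leq J$.
By monotonicity, the plus boundary condition selects the stochastically largest
solution. We denote its mean by $x_{+}$. The spontaneous magnetization $m_{+}$
is the average of $\tanh\beta(H+K^{-1}\sum_{i=1}^{K+1}Y_{i})$ in this solution.

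We first reduce Eq.~(\ref{cav}) to an analytic equation in one variable. Take
$\sigma=1$; the constants below depend only on $J$, and not on $T$ or $Q$. Let
$\nu$ be a complex measure on $[-J,J]$ with $\int d\nu=1$ and total variation
$\|\nu\|\leq R=e^{2J^{2}}+2$. Put $\bar y=\int y\,d\nu$ and
$b(t)=\int e^{it(y-\bar y)}d\nu$. Since $b(0)=1$, $b'(0)=0$ and
$|b''(t)|\leq Ce^{C|t|}$, one has $|b(t)-1|\leq e^{C|t|^{2}}-1$ for all complex
$t$, with a larger $C$. Consequently,
\begin{equation}
|b(t/K)^{K}-1|\leq e^{C|t|^{2}/K}-1~.
\end{equation}
For complex $x$ in the disk $|x|<2J$, and large $K$, define
\begin{equation}
q_{x,\nu}(\eta)=\frac{1}{2\pi}\int_{-\infty}^{+\infty}
e^{-it(\eta-x)-t^{2}/2}\,b(t/K)^{K}\,dt~.
\end{equation}
Moving the contour to ${\rm Im}\,t=\pm1$ gives
$|q_{x,\nu}(\eta)-\phi(\eta-x)|\leq C'e^{-|\eta|}/K$. Thus $q_{x,\nu}$ is
integrable, has integral one, and is holomorphic in $(x,\nu)$.

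Let $\mathcal{T}_{x}\nu$ be the image of the measure $Q*q_{x,\nu}$ under
$\theta$. Neither operation increases the total variation, and
$\int|\phi(\eta-x)|\,d\eta\leq e^{2J^{2}}$. So $\mathcal{T}_{x}\nu$ is within
$O(1/K)$ of a measure that does not depend on $\nu$ and has norm at most
$R-2$. By Cauchy's estimate, for large $K$ the map $\mathcal{T}_{x}$ is a
contraction of the set $\{\int d\nu=1,\ \|\nu\|\leq R-1\}$. Its fixed point
$\nu_{x}$ is holomorphic in $x$, being a uniform limit of iterates.

If $x$ is real and $\nu$ is a probability measure, then $q_{x,\nu}$ is the
density of $x+z+K^{-1}\sum_{i}(Y_{i}-\bar y)$. Hence $\nu_{x}$ is a probability
measure for real $x$. The solutions of Eq.~(\ref{cav}) correspond, through
their means, to the zeros in $[-J,J]$ of
\begin{equation}\label{DK}
D_{K}(x)=x-\int y\,d\nu_{x}=x-\langle\theta(x+H)\rangle_{H}+O(1/K)~.
\end{equation}
The error is uniform in the disk, where the average is continued analytically.
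The derivative of the main term is $1-\phi*\mu$, for a positive measure $\mu$
of mass at most $2J$.

Let $\sigma/J>s_{n}$. Suppose that along a sequence $K\to\infty$, with any
choices of $T$ and $Q$, the function $D_{K}$ has at least $2n+1$ zeros in
$[-J,J]$. Along a subsequence the measures $\mu$ converge vaguely to some
$\mu_{\infty}$, and $D_{K}$ converges locally uniformly in the disk to a
primitive of $1-\phi*\mu_{\infty}$. By Hurwitz's theorem this primitive has
$2n+1$ real zeros. This contradicts Eq.~(\ref{main}), since $\mu_{\infty}$ has
mass at most $2J<2J_{n}(1,0)$. For large $K$ there are thus at most $2n$ zeros.
Their number is odd, because $D_{K}(-J)<0<D_{K}(J)$, so it is at most $2n-1$.

For $n=2$ and symmetric $Q$, the function $D_{K}$ is odd. A positive zero, if
there is one, is therefore unique and simple. By uniqueness and compactness,
$\nu_{x}$ is weakly continuous in $(x,T,Q)$ for real $x$, and so $D_{K}$ is
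jointly continuous. A simple zero persists under perturbations, and a limit of
zeros is a zero. It follows that $x_{+}$ and $m_{+}$ are continuous in $T$ and
$Q$.

For the converse we take $T=0$. Then
$\int|\theta-J\,{\rm sgn}|\,d\eta=J^{2}/K$, so $D_{K}\to V'$ uniformly in the
disk and in $Q$. If $\sigma/J<s_{n}$, the distribution of subsection C makes
$V'$ change sign $2n+1$ times, and these changes persist for large $K$.

For the double Gaussian with $\sigma/J<s_{2}$, subsection E provides
$H_{2}>H_{1}$ and $x_{*}\in(0,J)$ such that $V'(x_{*})<0$ at $H_{0}=H_{2}$. By
Eq.~(\ref{dg}), for large $K$ one has $x_{+}>x_{*}$ whenever
$H_{0}\leq H_{2}$. For $H_{0}\geq H_{2}$, $V''$ is bounded below by a positive
constant on a fixed interval $[0,\delta]$, with $\delta<x_{*}$. The same then
holds for $D_{K}'$, so that $x_{+}\notin(0,\delta]$. For large $H_{0}$ this
argument applies on all of $[0,J]$, and $x_{+}=0$. Thus $x_{+}$ passes from
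values above $\delta$ to zero without entering $(0,\delta]$. Finally,
$K^{-1}\sum_{i}Y_{i}$ has variance $O(1/K)$, so Eq.~(\ref{DK}) gives
$m_{+}=x_{+}/J+o(1)$, uniformly in $H_{0}$. Hence $m_{+}$ jumps as well.

\result{5}{Let $\sigma/J>s_{n}$. There is a $K_{0}$, depending only on $n$ and
$\sigma/J$, such that for $K\geq K_{0}$ Eq.~(\ref{cav}) has at most $2n-1$
solutions, for all $T$ and $Q$. For $n=2$, the magnetization $m_{+}$ is then
continuous in $T$ and in the symmetric distribution $Q$. Conversely, let $T=0$
and let $K$ be large. If $\sigma/J<s_{n}$, some symmetric $Q$ gives at least
$2n+1$ solutions. If $\sigma/J<s_{2}$, then $m_{+}$ is discontinuous in
$H_{0}$ for the double Gaussian.}

\section{Conclusions}

We have determined how a Gaussian component of the random field limits phase
coexistence in the infinite-range-interaction RFIM, with no assumption on the
rest of the distribution. The main findings are the following.

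(i) The maximal number of coexisting phases decreases by one at each of the
thresholds $J=J_{n}(\sigma,T)$, and the same numbers bound the metastable
states. At each threshold the $n+1$ phases merge into a multicritical point,
produced by a unique mixture of $n$ Gaussians. At zero temperature the
thresholds are given by Eq.~(\ref{sn}).

(ii) Among symmetric distributions, the double Gaussian is the one whose
first-order transition best resists broadening. Its tricritical line,
Eq.~(\ref{tri}), is the exact boundary of the region of widths and
temperatures in which any of them has such a transition. Since $J_{2}$
increases with $\sigma$ and $T$, this also proves that the first-order
interval of temperatures shrinks as the width grows, as found numerically in
Ref.~\cite{cn}.

(iii) The value $\sqrt{2/(e\pi)}$ is a sufficient width for all bounded spins
and for all strengths of the spin-glass couplings. It is also the limiting
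threshold on Bethe lattices, where the magnetization is exactly continuous at
large but finite coordination number.

For diluted antiferromagnets, these results mean that a mean-field explanation
of the loss of the first-order transition need not rely on a particular shape
of the local fields. A sufficiently wide Gaussian component is enough.
Conversely, within this description, the coexistence of $n+1$ phases requires
that component to be narrower than $s_{n}J$.

Our argument gives no explicit value of $K_{0}$, and it does not decide the
order of the transition on hypercubic lattices. Whether a universal threshold
exists in three dimensions remains open.

\begin{thebibliography}{99}

\bibitem{imrywortis} Y. Imry and M. Wortis, Phys. Rev. B {\bf 19}, 3580 (1979).

\bibitem{aizenman} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489
(1990).

\bibitem{imryma} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

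\bibitem{fishmanaharony} S. Fishman and A. Aharony, J. Phys. C {\bf 12}, L729
(1979).

\bibitem{kushauer} J. Kushauer, R. van Bentum, W. Kleemann, and D. Bertrand,
Phys. Rev. B {\bf 53}, 11647 (1996).

\bibitem{schneiderpytte} T. Schneider and E. Pytte, Phys. Rev. B {\bf 15}, 1519
(1977).

\bibitem{aharony78} A. Aharony, Phys. Rev. B {\bf 18}, 3318 (1978).

\bibitem{andelman} D. Andelman, Phys. Rev. B {\bf 27}, 3079 (1983).

\bibitem{galambirman} S. Galam and J. L. Birman, Phys. Rev. B {\bf 28}, 5322
(1983).

\bibitem{mattis} D. C. Mattis, Phys. Rev. Lett. {\bf 55}, 3009 (1985).

\bibitem{kaufman} M. Kaufman, P. E. Klunzinger, and A. Khurana, Phys. Rev. B
{\bf 34}, 4766 (1986).

\bibitem{salinas} S. R. Salinas and W. F. Wreszinski, J. Stat. Phys. {\bf 41},
299 (1985).

\bibitem{amaro} J. M. G. Amaro de Matos, A. E. Patrick, and V. A. Zagrebnov,
J. Stat. Phys. {\bf 66}, 139 (1992).

\bibitem{lowe} M. L\"owe, R. Meiners, and F. Torres, arXiv:1112.5380.

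\bibitem{cn} N. Crokidakis and F. D. Nobre, J. Phys.: Condens. Matter {\bf 20},
145211 (2008); arXiv:0709.4214.

\bibitem{scn} O. R. Salmon, N. Crokidakis, and F. D. Nobre, J. Phys.: Condens.
Matter {\bf 21}, 056005 (2009); arXiv:0812.2585.

\bibitem{queiros} S. M. Duarte Queir\'os, N. Crokidakis, and D. O.
Soares-Pinto, arXiv:0906.5602.

\bibitem{cnsg} N. Crokidakis and F. D. Nobre, Phys. Rev. E {\bf 77}, 041124
(2008); arXiv:0804.1342.

\bibitem{polyaszego} G. P\'olya and G. Szeg\H{o}, {\it Problems and Theorems in
Analysis II} (Springer, Berlin, 1976), Part V, Chap.~1.

\bibitem{karlin} S. Karlin, {\it Total Positivity} (Stanford University Press,
Stanford, 1968), Chap.~5.

\bibitem{karlinstudden} S. Karlin and W. J. Studden, {\it Tchebycheff Systems}
(Interscience, New York, 1966).

\bibitem{ellisnewman} R. S. Ellis and C. M. Newman, J. Stat. Phys. {\bf 19},
149 (1978).

\bibitem{dytso} A. Dytso, S. Yagli, H. V. Poor, and S. Shamai, IEEE Trans. Inf.
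Theory {\bf 66}, 2006 (2020).

\bibitem{kashyap} N. Kashyap and M. Krishnapur, arXiv:2005.01580.

\bibitem{polyanskiy} Y. Polyanskiy and Y. Wu, arXiv:2008.08244.

\bibitem{richter} H. Richter, Bl. Dtsch. Ges. Versicherungsmath. {\bf 3}, 147
(1957).

\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American
Mathematical Society, Providence, 1975), Secs.~3.4, 6.32 and 8.22.

\bibitem{chen} W.-K. Chen, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 50},
63 (2014).

\bibitem{talagrand} M. Talagrand, Ann. Math. {\bf 163}, 221 (2006); {\it Mean
Field Models for Spin Glasses}, Vol.~II (Springer, Berlin, 2011), Chap.~14.

\bibitem{bruinsma} R. Bruinsma, Phys. Rev. B {\bf 30}, 289 (1984).

\bibitem{bleher} P. M. Bleher, J. Ruiz, and V. A. Zagrebnov, J. Stat. Phys.
{\bf 93}, 33 (1998).

\end{thebibliography}

\end{document}
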